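\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\tw}{tw}
\def\dd{\hbox{-}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{Long sectors and even neighborhoods in a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
How must vertices attach to holes in a graph of large treewidth that has no large complete graph, complete bipartite graph, subdivided wall or line graph of a subdivided wall as an induced subgraph? Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c showed that some vertex has two neighbors in some hole. Chudnovsky, Hajebi and Spirkl showed that these can be taken to be non-adjacent, and conjectured that they can be taken arbitrarily far apart along the hole.

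We prove this conjecture in a stronger form: the neighbors of some vertex cut some hole into sectors of which two are arbitrarily long. The number two is best possible. We also determine which numbers of neighbors are unavoidable: a set $I$ of integers greater than one is guaranteed to contain the number of neighbors of some vertex in some hole if and only if $I$ contains every positive even integer. As a by-product, (even hole, diamond, $K_t$)-free graphs have bounded treewidth; for $t=4$ this was conjectured by Sintiari and Trotignon.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. A graph $G$ \emph{contains} a graph $H$ if some induced subgraph of $G$ is isomorphic to $H$, and $G$ is \emph{$\mathcal F$-free} if it contains no member of the family $\mathcal F$. A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each vertex of a tree, so that the ends of each edge of $G$ share a bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ for which this can be done with bags of size at most $w+1$.

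The $(k\times k)$-wall $W_{k\times k}$ has maximum degree three, and its subdivisions have treewidth $k$ (see \cite{V}). For the subgraph relation, walls are the only cause of large treewidth.

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{grid}
For every $k$ there exists $f(k)$ such that each graph of treewidth at least $f(k)$ has a subgraph isomorphic to a subdivision of $W_{k\times k}$.
\end{theorem}

For induced subgraphs, the list must include the \emph{$t$-basic obstructions}: $K_t$, $K_{t,t}$, the subdivisions of $W_{t\times t}$, and the line graphs of these subdivisions. A graph is \emph{$t$-clean} if it contains none of them. When degrees are bounded, nothing else is needed.

\begin{theorem}[Korhonen \cite{Korhonen}]\label{korhonen}
For all $t$ and $\Delta$, the $t$-clean graphs of maximum degree at most $\Delta$ have bounded treewidth.
\end{theorem}

The degree bound cannot be dropped, as shown by the graphs of Pohoata \cite{Pohoata} and Davies \cite{Davies} and by the layered wheels of Sintiari and Trotignon \cite{ST}. Following \cite{V}, a family $\mathcal F$ is \emph{helpful} if, for every $t$, the $\mathcal F$-free $t$-clean graphs have bounded treewidth.

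A \emph{hole} is an induced cycle with at least four vertices. A \emph{propeller} $(C,v)$ is a graph formed by a hole $C$ and a vertex $v\notin C$ with at least two neighbors in $C$. It is a \emph{clock} if two of these neighbors are non-adjacent, and an \emph{$\ell$-clock} if two of them are at distance at least $\ell$ along $C$. Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c \cite{V} proved that the family of all propellers is helpful, and indeed that the family of all clocks, pyramids and prisms is helpful. The strongest earlier result in this direction is the following.

\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{XIV}]\label{clocks}
The family of all clocks is helpful.
\end{theorem}

Its authors proposed a strengthening, of which Theorem~\ref{clocks} is the case $\ell=2$.

\begin{conjecture}[\cite{XIV}]\label{conj}
For every $\ell\geq 1$, the family of all $\ell$-clocks is helpful.
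\end{conjecture}

In a propeller $(C,v)$, the neighbors of $v$ cut $C$ into edge-disjoint arcs, called the \emph{sectors}. Let $\mathcal S_{p,\ell}$ be the family of propellers with at least $p$ sectors of length at least $\ell$. Our main result is:

\begin{theorem}\label{main}
Let $p,\ell\geq 1$. Then $\mathcal S_{p,\ell}$ is helpful if and only if $p\leq 2$.
\end{theorem}

Every member of $\mathcal S_{2,\ell}$ is an $\ell$-clock, as witnessed by the ends of either long sector. So Theorem~\ref{main} proves Conjecture~\ref{conj}. It says more, because an $\ell$-clock need not have any long sector.

One may also prescribe the number of neighbors in place of their spacing. For $I\subseteq\{2,3,\dots\}$, let $\mathcal N_I$ be the family of propellers $(C,v)$ with $|N(v)\cap C|\in I$. The theorem of \cite{V} on propellers concerns $I=\{2,3,\dots\}$. We settle the question for every $I$.

\begin{theorem}\label{count}
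The family $\mathcal N_I$ is helpful if and only if $I$ contains every positive even integer.
\end{theorem}

We derive the ``if'' part from a stronger statement, which also implies Theorem~\ref{clocks}. An \emph{even pair} in a graph $G$ will mean, in this paper, a pair $(K,C)$ where $K$ is a non-empty clique, $C$ is a hole disjoint from $K$, and the set of vertices of $C$ that are adjacent to all of $K$ has even size and at least two components.

\begin{theorem}\label{even}
For every $t$, the $t$-clean graphs with no even pair have bounded treewidth.
\end{theorem}

A \emph{diamond} is $K_4$ with one edge removed. Sintiari and Trotignon \cite{ST} conjectured the case $t=4$ of the next result. It was proved in \cite{IV} under the extra assumption that pyramids are excluded.

\begin{corollary}\label{diamond}
For every $t$, the (even hole, diamond, $K_t$)-free graphs have bounded treewidth.
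\end{corollary}

The even-hole-free layered wheels of \cite{ST} show that one cannot require $|K|=1$ in Theorem~\ref{even}, and that Theorems~\ref{main} and~\ref{count} cannot be satisfied by one and the same propeller (see Section~\ref{sec:end}). Our bounds on treewidth are not explicit, and we do not classify all helpful families of propellers.

Here is an outline of the proofs. Unlike \cite{V,XIV}, we use no decomposition theorem for the class in question. We show that \emph{every} hereditary class of $t$-clean graphs of unbounded treewidth has members containing a ``gate'': two vertices $a,b$, joined by many internally disjoint paths, but separated by the neighborhood of a single distant vertex $v$. To find a gate, we first pass to a subclass of unbounded treewidth in which balanced separators are dominated by a few vertices. Gartland and Lokshtanov conjectured that such separators exist whenever a wall is excluded as an induced minor (see \cite{BHKM}); passing to a subclass lets us do without their conjecture. We then reduce the few vertices to one. Given a gate, we obtain two long sectors by sweeping a minimum separator from $a$ to $b$, and we obtain an even pair by a parity argument on three of the paths.

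\subsection{Definitions and notation}
We identify a set of vertices with the subgraph it induces. A \emph{path in $G$} is an induced path, unless we say otherwise, and $P^*$ is the interior of a path $P$. The length of a path is its number of edges. We write $N(v)$ for the set of neighbors of $v$, and $N[U]$ for the set of vertices that lie in $U$ or have a neighbor in $U$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex is \emph{complete} to a set if it is adjacent to all its members. An \emph{$r$-ball} of $G$ is the set of vertices at distance at most $r$ from some fixed vertex.

A set $X$ \emph{separates $a$ from $b$} in $G$ if $a$ and $b$ lie in different components of $G\setminus X$; in particular $a,b\notin X$. Distinct non-adjacent vertices $a,b$ are \emph{$m$-linked} in $G$ if no set of fewer than $m$ vertices separates them. By Menger's theorem, this holds exactly when there are $m$ paths in $G$ from $a$ to $b$ with pairwise disjoint interiors.

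A \emph{star} is a tree with a specified \emph{center} that is adjacent to all its other vertices, the \emph{leaves}; it may have no leaves. A \emph{star forest} is a disjoint union of stars. If a star forest $F$ is a subgraph of $G$, not necessarily induced, then $G/F$ is obtained by contracting each star to a vertex.

A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. We call it \emph{wild} if it is hereditary, has unbounded treewidth, and consists of $t$-clean graphs for some fixed $t$. Thus $\mathcal F$ is helpful if and only if no wild class consists of $\mathcal F$-free graphs.

\subsection{Organization of the paper}
Section~\ref{sec:order} collects consequences of the sparsity of $t$-clean graphs. Section~\ref{sec:dom} provides dominated balanced separators, and Section~\ref{sec:gates} uses them to find gates. Section~\ref{sec:holes} contains the sweeping argument, and Section~\ref{sec:parity} the parity argument. Section~\ref{sec:arrays} gives the examples for the ``only if'' statements. The results above are deduced in Section~\ref{sec:end}.

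\section{Vertex orderings}\label{sec:order}

Given a linear order on $V(G)$, let $R_r(u)$ be the set of vertices $z$ such that some path of length at most $r$ from $u$ to $z$ has $z$ as its least vertex. Note that $u$ is the greatest element of $R_r(u)$.

Dvo\v{r}\'ak \cite{Dvorak} proved that the graphs containing no $K_t$, no $K_{t,t}$ and no subdivision of a fixed graph form a class of bounded expansion. Zhu \cite{Zhu} proved that such classes have bounded weak coloring numbers. Together, these results give:

\begin{theorem}[\cite{Dvorak,Zhu}]\label{wcol}
For all $t,r$ there exists $s=s(t,r)$ such that every $t$-clean graph has a linear order in which $|R_r(u)|\leq s$ for every vertex $u$.
\end{theorem}

We need three consequences. The first two are standard (see \cite{NOdM}), and the third comes from the splitter game of \cite{GKS}. We include the short proofs.

\begin{lemma}\label{stars}
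For every $t$ there exists $p$ such that the edges of every $t$-clean graph can be covered by $p$ star forests.
\end{lemma}

\begin{proof}
Let $s=s(t,1)$. Color the edges with $s$ colors so that the edges from each vertex to its smaller neighbors get distinct colors. Each color class is a forest. Rooting a forest and splitting its edges by the parity of their depth gives two star forests. So $p=2s$ works.
\end{proof}

\begin{lemma}\label{scatter}
For all $t,r,n$ there exist $s,N$ with the following property. If $G$ is $t$-clean and $B\subseteq V(G)$ has size at least $N$, then there is a set $Z$ with $|Z|\leq s$ such that some $n$ vertices of $B\setminus Z$ are pairwise at distance more than $r$ in $G\setminus Z$.
\end{lemma}

\begin{proof}
Let $s=s(t,r)$. The sets $R_r(u)$, for $u\in B$, are distinct and have size at most $s$. If $N$ is large, then by the sunflower lemma \cite{ER} there are $n+s$ vertices of $B$ whose sets pairwise intersect in the same set $Z$. At least $n$ of these vertices lie outside $Z$. The least vertex of a path of length at most $r$ between two of them belongs to both of their sets, and hence to $Z$.
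\end{proof}

\begin{lemma}\label{local}
Let $\mathcal C$ be wild and $r\geq1$. There exists $w$ such that the members of $\mathcal C$ in which every $r$-ball has treewidth at most $w$ form a wild class.
\end{lemma}

\begin{proof}
For every $w$, this class is hereditary. Suppose that for every $w$ its members have treewidth at most some $g(w)$. Let the members of $\mathcal C$ be $t$-clean, and let $s=s(t,2r)$. Put $w_0=0$ and $w_i=g(w_{i-1}+1)$. Choose $G_{s+1}\in\mathcal C$ of treewidth more than $w_{s+1}$, and order it as in Theorem~\ref{wcol} with $2r$ in place of $r$.

For $i=s+1,\dots,1$ in turn, since $\tw(G_i)>w_i$, the graph $G_i$ has an $r$-ball $B_i$ of treewidth more than $w_{i-1}+1$. Let $z_i$ be the least vertex of $B_i$, and let $G_{i-1}=B_i\setminus\{z_i\}$. Then $\tw(G_{i-1})>w_{i-1}$.

The vertices $z_1,\dots,z_{s+1}$ are distinct. For each $i$, there is a path of length at most $2r$ from $z_1$ to $z_i$ inside $B_i$. So all $s+1$ of them lie in $R_{2r}(z_1)$, a contradiction.
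\end{proof}

\section{Dominated balanced separators}\label{sec:dom}

A \emph{weight function} on $G$ is a map $\mu:V(G)\to[0,1]$ of total weight at most $1$. A set $X$ is \emph{$\mu$-balanced} if each component of $G\setminus X$ has weight at most $\frac12$. We use two well-known facts.

\begin{lemma}[see \cite{Cygan,HW}]\label{balanced}
Let $k\geq 1$. If $\tw(G)<k$, then for every weight function $\mu$ there is a $\mu$-balanced set of size at most $k$. If $\tw(G)>3k$, then for some weight function $\mu$ there is no $\mu$-balanced set of size at most $k$.
\end{lemma}

A class is \emph{$k$-dominated} if for every member $G$ and every weight function $\mu$ on $G$, there is a set $U\subseteq V(G)$ with $|U|\leq k$ such that $N[U]$ is $\mu$-balanced.

The next proof uses the contraction--uncontraction technique of Korhonen \cite{Korhonen}, which was applied to star forests by Bonnet, Hodor, Korhonen and Masa\v{r}\'ik \cite{BHKM}. They use a degree bound to show that each contraction keeps the treewidth large. We have no degree bound, and we exploit the first contraction that fails to do so.

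\begin{theorem}\label{dominated}
Every wild class has a wild subclass that is $k$-dominated for some $k\geq1$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be wild. Let $\mathcal C_{j,\Delta}$ be the class of members of $\mathcal C$ whose edges can be covered by $j$ star forests and one subgraph of maximum degree at most $\Delta$. These classes are hereditary, and by Lemma~\ref{stars} one of them equals $\mathcal C$. Choose $j$ minimum such that $\mathcal C_{j,\Delta}$ is wild for some $\Delta$, and fix such a $\Delta$. By Theorem~\ref{korhonen}, $j\geq1$. Let $q$ exceed the treewidth of every member of $\mathcal C_{j-1,\Delta+3}$, and let $k=f(q)$ be as in Theorem~\ref{grid}.

Let $G\in\mathcal C_{j,\Delta}$, and let $F$ be one of its $j$ star forests. By adding one-vertex stars, we may assume that $F$ is spanning.

\sta{\label{st:contract}$\tw(G/F)<k$.}

Otherwise $G/F$ has a subgraph $\Gamma$ of maximum degree at most three and treewidth at least $q$. For each edge of $\Gamma$, choose an edge of $G$ between the two corresponding stars. Let $G'$ be the subgraph of $G$ induced by the ends of the chosen edges and the centers of the stars in $V(\Gamma)$. Then $\Gamma$ is a minor of $G'$, so $\tw(G')\geq q$. But each star has at most three leaves in $G'$, so $G'\in\mathcal C_{j-1,\Delta+3}$, contrary to the choice of $q$. This proves \eqref{st:contract}.
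\medskip

Let $\mu$ be a weight function on $G$, and give each vertex of $G/F$ the weight of its star. By \eqref{st:contract} and Lemma~\ref{balanced}, some union of at most $k$ stars of $F$ is $\mu$-balanced in $G$. This union is a subset of $N[U]$, where $U$ is the set of their centers. Hence $\mathcal C_{j,\Delta}$ is $k$-dominated.
\end{proof}

Next we find many vertices that are pairwise hard to separate. Such sets are known to exist in all wild classes \cite{VII}. In dominated classes there is a direct argument, similar in spirit to the use of separability in \cite{HS}.

\begin{lemma}\label{block}
Let $k,N,q\geq 1$, and let $\mathcal C$ be a $k$-dominated wild class. Then some $G\in\mathcal C$ has a set $B$ of at least $N$ vertices, no two of which are separated by a set of size at most $q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{balanced}, there exist $G\in\mathcal C$ and a weight function $\mu$ with no $\mu$-balanced set of size at most $N+kq$. For each set $Z$ of size at most $N+kq$, let $D(Z)$ be the unique component of $G\setminus Z$ of weight more than $\frac12$. Let $B$ be the set of vertices that lie in $Z\cup D(Z)$ for every $Z$ with $|Z|\leq q$. No such $Z$ separates two vertices of $B$.

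Suppose that $|B|<N$. Since $G\setminus B\in\mathcal C$, there is a set $U\subseteq V(G)\setminus B$ with $|U|\leq k$ such that $B\cup N[U]$ is $\mu$-balanced in $G$. For each $u\in U$, choose $Z_u$ of size at most $q$ with $u\notin Z_u\cup D(Z_u)$. Then $D(Z_u)$ contains neither $u$ nor a neighbor of $u$. Let $Y=B\cup\bigcup_{u\in U}Z_u$. The component $D(Y)$ is a subset of each $D(Z_u)$, so it is disjoint from $B\cup N[U]$. It is connected and has weight more than $\frac12$, a contradiction.
\end{proof}

\section{Gates}\label{sec:gates}

The following observation replaces several neighborhoods by one.

\begin{lemma}\label{one}
Let $m\geq 1$. Suppose that $X_1\cup\dots\cup X_k$ separates $a$ from $b$ in a graph $H$, and that no set of at most $km$ vertices does. Then there exist $i\in\{1,\dots,k\}$ and an induced subgraph $H'$ of $H$ in which $a,b$ are $m$-linked and are separated by $X_i\cap H'$.
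\end{lemma}

\begin{proof}
Choose $i\in\{0,\dots,k\}$ minimum such that $X_1\cup\dots\cup X_i\cup Z$ separates $a$ from $b$ for some set $Z$ with $|Z|\leq(k-i)m$. By hypothesis $i$ exists and $i\geq 1$. Let $H'=H\setminus(X_1\cup\dots\cup X_{i-1}\cup Z)$. Then $X_i\cap H'$ separates $a$ from $b$ in $H'$. If a set of at most $m$ vertices separated them in $H'$, then adding it to $Z$ would contradict the minimality of $i$.
\end{proof}

We can now prove the structural result on which all our theorems rest.

\begin{theorem}\label{gate}
Let $\mathcal C$ be wild and $r\geq1$. There exists $w$ such that for every $m\geq1$, some $G\in\mathcal C$ has vertices $a,b,v$ with the following properties:
\begin{enumerate}[\rm(i)]
\item $a$ and $b$ are both at distance more than $r$ from $v$ in $G$;
\item $a$ and $b$ are $m$-linked in $G\setminus\{v\}$;
\item $N(v)$ separates $a$ from $b$ in $G\setminus\{v\}$; and
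\item the $r$-ball of $G$ centered at $v$ has treewidth at most $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{dominated} and Lemma~\ref{local}, after passing to a subclass we may assume that $\mathcal C$ is $k$-dominated, and that all $r$-balls of its members have treewidth at most $w$. So (iv) is automatic. Let $s,N$ be given by Lemma~\ref{scatter} for distance $2r$ and $n=2k+1$.

Given $m$, apply Lemma~\ref{block} with $q=s+k+km$ to obtain $G_0\in\mathcal C$ and $B\subseteq V(G_0)$. There are a set $Z$ with $|Z|\leq s$ and a set $B'\subseteq B\setminus Z$ of $2k+1$ vertices that are pairwise at distance more than $2r$ in $G_1=G_0\setminus Z$. Give each vertex of $B'$ weight $1/(2k+1)$, and all other vertices weight zero. Choose $U\subseteq V(G_1)$ with $|U|\leq k$ such that $N[U]$ is balanced in $G_1$.

In $G_1$, each vertex of $U$ is within distance $r$ of at most one vertex of $B'$. So at least $k+1$ vertices of $B'$ are at distance more than $r$ from all of $U$. Their total weight exceeds $\frac12$, and therefore two of them, say $a$ and $b$, lie in different components of $G_1\setminus N[U]$.

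Let $H=G_1\setminus U$. The union of the sets $N(u)\cap H$, for $u\in U$, separates $a$ from $b$ in $H$. Since $|Z\cup U|\leq s+k$, no set of at most $km$ vertices does. By Lemma~\ref{one}, there exist $v\in U$ and an induced subgraph $H'$ of $H$ in which $a,b$ are $m$-linked and separated by $N(v)\cap H'$. The subgraph $G$ of $G_1$ induced by $H'\cup\{v\}$ satisfies (i)--(iii).
\end{proof}

\section{Holes across a separation}\label{sec:holes}

The result of this section holds for arbitrary graphs.

\begin{theorem}\label{sweep}
Let $(L,W,R)$ be a partition of the vertex set of a graph $H$, where $L$ is anticomplete to $R$ and $\tw(W)\leq w$. Let $m=200(w+1)$, and suppose that $a\in L$ and $b\in R$ are $m$-linked in $H$. Then some hole of $H$ meets both $L$ and $R$.
\end{theorem}

\begin{proof}
Suppose not. We may assume that $a,b$ are not $m$-linked in any proper induced subgraph of $H$. Fix paths $P_1,\dots,P_m$ from $a$ to $b$ with disjoint interiors. They cover $V(H)$.

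A \emph{cut} is a set of $m$ vertices separating $a$ from $b$. A cut $S$ has exactly one vertex in each $P_i^*$. Let $A(S)$ be the set of vertices that come before $S$ on the paths, and let $B(S)$ be the set of those that come after $S$. These sets are connected and contain $a$ and $b$ respectively, so they are anticomplete. By the minimality of $H$, every vertex other than $a,b$ lies in a cut.

\sta{\label{st:chain}There are cuts $S_0,\dots,S_n$ with $S_0\subseteq N(a)$ and $S_n\subseteq N(b)$ such that, for all $i$ and all $\tau<n$, the vertices of $S_\tau$ and $S_{\tau+1}$ on $P_i$ are equal or adjacent.}

For cuts $S,T$, form $S\wedge T$ by taking the earlier of their two vertices on each path, and $S\vee T$ by taking the later. The vertices before $S\wedge T$ form $A(S)\cap A(T)$, and those after it form $B(S)\cup B(T)$. These two sets are anticomplete, so $S\wedge T$ is a cut. Likewise $S\vee T$ is a cut.

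Order the cuts by comparing them on every path, and take a maximal chain $S_0<\dots<S_n$. Suppose that a vertex $z\neq a,b$ lies in no $S_\tau$, and let $T$ be a cut containing $z$. On its path, $z$ lies before $S_0$, after $S_n$, or strictly between some $S_\tau$ and $S_{\tau+1}$. Accordingly, one of $T\wedge S_0$, $T\vee S_n$ and $(T\vee S_\tau)\wedge S_{\tau+1}$ contains $z$ and can be added to the chain. This is impossible, so the chain covers $V(H)\setminus\{a,b\}$. This proves \eqref{st:chain}.
\medskip

For each $\tau$, choose $Z_\tau\subseteq W$ with $|Z_\tau|\leq 11(w+1)$ such that each component of $W\setminus Z_\tau$ has at most $m/8$ vertices in $S_\tau$. To do so, perform three rounds. In round $h$, use Lemma~\ref{balanced} to halve each current component that has more than $m/2^h$ vertices in $S_\tau$. There are at most $2^h-1$ such components, and $1+3+7=11$.

Fix $\tau$ for now, and let $x_i$ be the vertex of $S_\tau$ on $P_i$. Let $J$ be the set of $i$ for which $P_i$ is disjoint from $Z_\tau$. Call $i,j\in J$ \emph{equivalent} if $i=j$ or $x_i,x_j$ lie in the same component of $W\setminus Z_\tau$. Each equivalence class has size at most $m/8$, and $|J|\geq m-11(w+1)$, so there are at least three classes. A pair $ij$ is \emph{$\tau$-good} if $i,j\in J$ are inequivalent. The number of ordered pairs in $\{1,\dots,m\}^2$ that are not $\tau$-good is at most
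\[
22(w+1)m+m^2/8<m^2/4 .
\]

For a $\tau$-good pair $ij$, an \emph{$ij$-link} is a path in $H\setminus Z_\tau$ from $x_i$ to $x_j$ whose interior is disjoint from $S_\tau$. Its interior is a subset of $A(S_\tau)$ or of $B(S_\tau)$, and $P_i\cup P_j$ contains a link of each kind. Since $i,j$ are inequivalent, every $ij$-link meets $L\cup R$.

If $x_i,x_j$ are adjacent, then the edge $x_ix_j$ is the only link, and it does not meet both $L$ and $R$. Otherwise, any two links of opposite kinds form a hole, which does not meet both $L$ and $R$. Consequently, either all $ij$-links meet $L$ and miss $R$, or they all meet $R$ and miss $L$. We call the pair $ij$ \emph{left} or \emph{right} accordingly.

\sta{\label{st:type}Either all $\tau$-good pairs are left, or all are right.}

The $\tau$-good pairs are the edges of a complete multipartite graph with at least three parts. So it is enough to show that the three edges of any triangle $ijk$ of this graph have the same type. Suppose not. By symmetry we may assume that $ij$ and $jk$ are left and $ik$ is right.

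Each of $x_i,x_k$ lies on a link missing $R$ and on a link missing $L$. So both lie in $W$, and since $i,k$ are inequivalent, they are non-adjacent. Let $Q$ be an $ik$-link with $Q^*\subseteq B(S_\tau)$. Then $Q$ misses $L$, and $Q^*$ contains a vertex $y\in R$.

Suppose that $x_j$ has a neighbor in $Q^*$. Traverse $Q$ from $x_i$, and let $z$ and $z'$ be the first and last neighbors of $x_j$. Then $x_i\dd Q\dd z\dd x_j$ and $x_j\dd z'\dd Q\dd x_k$ are links of left pairs. They meet $L$, so $x_j\in L$. They miss $R$, so $y$ lies strictly between $z$ and $z'$. Since $x_j$ is non-adjacent to $y$, the subpath of $Q$ between the nearest neighbors of $x_j$ on either side of $y$ forms a hole with $x_j$. This hole meets $L$ and $R$, a contradiction.

Thus $x_j$ has no neighbor in $Q^*$. Take an $ij$-link and a $jk$-link with interiors in $A(S_\tau)$. Their union contains a path $Q'$ from $x_i$ to $x_k$ that misses $R\cup Z_\tau$. Since $i,k$ are inequivalent, $Q'$ meets $L$. The interior of $Q'$ lies in $A(S_\tau)\cup\{x_j\}$, which is anticomplete to $Q^*$. So $Q\cup Q'$ is a hole meeting $L$ and $R$, again a contradiction. This proves \eqref{st:type}.
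\medskip

Call $\tau$ \emph{left} or \emph{right} according to the outcome of \eqref{st:type}. Every $0$-good pair has a link inside $\{a\}\cup N(a)$, and this set misses $R$. So $0$ is left, and similarly $n$ is right. Choose $\tau$ such that $\tau$ is left and $\tau+1$ is right. Let $x_i$ and $y_i$ be the vertices of $S_\tau$ and $S_{\tau+1}$ on $P_i$, and put
\[
I_L=\{i:x_i\in L\},\qquad I_R=\{i:y_i\in R\}.
\]
These sets are disjoint by \eqref{st:chain}.

Let $ij$ be both $\tau$-good and $(\tau+1)$-good, and let $Q\subseteq P_i\cup P_j$ be an $ij$-link for $\tau$. By \eqref{st:chain}, $Q\cup\{y_i,y_j\}$ is a connected subset of $P_i\cup P_j$, so it contains an $ij$-link for $\tau+1$. That link meets $R$, whereas $Q$ does not. Hence $i$ or $j$ belongs to $I_R$. Symmetrically, $i$ or $j$ belongs to $I_L$.

It follows that at most $2|I_L||I_R|\leq m^2/2$ ordered pairs are both $\tau$-good and $(\tau+1)$-good. But fewer than $m^2/4$ pairs fail each of the two conditions. This contradiction proves Theorem~\ref{sweep}.
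\end{proof}

\section{Parity}\label{sec:parity}

Let $K$ be a non-empty clique of $G$, let $H$ be an induced subgraph of $G\setminus K$, and let $X$ be the set of vertices of $H$ that are complete to $K$. We call $(K,H,a,b)$ a \emph{gate of order $m$} in $G$ if $a,b$ are $m$-linked in $H$ and $X$ separates them in $H$. The set $X$ is the \emph{screen} of the gate.

Our first aim is to find three paths that cross the screen of a gate without touching each other there. We use a special case of the induced Menger theorem for graphs of bounded degree.

\begin{theorem}[\cite{GKL,HNST}]\label{menger}
For every $\Delta$ there exists $m$ such that the following holds. If a graph of maximum degree at most $\Delta$ has $m$ disjoint paths between two sets of vertices, then it has three pairwise anticomplete paths between these sets.
\end{theorem}

\begin{lemma}\label{three}
Let $\mathcal C$ be wild. Then some member of $\mathcal C$ has a gate $(K,H,a,b)$, with screen $X$, such that there are paths $P_1,P_2,P_3$ in $H$ from $a$ to $b$ for which $P_1\cap X$, $P_2\cap X$ and $P_3\cap X$ are pairwise anticomplete.
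\end{lemma}

\begin{proof}
Choose $\kappa$ maximum such that members of $\mathcal C$ have gates of arbitrarily large order with $|K|=\kappa$. This is possible because $\kappa=1$ works by Theorem~\ref{gate}, and cliques in $\mathcal C$ have bounded size. Choose $m_0$ such that no member of $\mathcal C$ has a gate of order $m_0$ with $|K|=\kappa+1$.

\sta{\label{st:thin}Let $m\geq1$, and let $(K,H,a,b)$ be a gate of order $m(m_0+1)$ in a member of $\mathcal C$, with $|K|=\kappa$ and screen $X$. Let $F$ be a star forest that is a subgraph of $X$. Then $H$ has an induced subgraph $H'$ such that $(K,H',a,b)$ is a gate of order $m$, and each vertex of $H'$ is incident in $H'$ with at most two edges of $F$.}

Suppose first that a set $Y$ of fewer than $m$ vertices separates $a$ from $b$ in $H/F$. Let $U_0$ be the set of centers of the stars in $Y$, and let $U$ consist of $U_0$ and the uncontracted vertices in $Y$. For $u\in U_0$, put $X_u=(N(u)\cap X)\setminus U$. The union of the sets $X_u$ separates $a$ from $b$ in $H\setminus U$. Since $|U|<m$, no set of at most $mm_0$ vertices does.

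By Lemma~\ref{one}, there exist $u\in U_0$ and an induced subgraph $H''$ of $H\setminus U$ in which $a,b$ are $m_0$-linked and separated by $X_u\cap H''$. Now $K\cup\{u\}$ is a clique, and $X_u\cap H''$ is the set of vertices of $H''$ that are complete to it. So $(K\cup\{u\},H'',a,b)$ is a gate of order $m_0$, contrary to the choice of $m_0$.

Hence $H/F$ has $m$ paths from $a$ to $b$ with disjoint interiors. Each star is used by at most one of them, and that path can be routed through the center and at most two leaves of the star. Let $H'$ be induced by the vertices used in this way. This proves \eqref{st:thin}.
\medskip

Let $p$ be given by Lemma~\ref{stars} for the class $\mathcal C$, and let $m$ be given by Theorem~\ref{menger} for $\Delta=2p+2$. Take a gate of order $m(m_0+1)^p$ with $|K|=\kappa$, and cover the edges of its screen by $p$ star forests. Apply \eqref{st:thin} to each forest in turn, restricted to the current screen. We obtain a gate $(K,H,a,b)$ of order $m$ whose screen $X$ induces a graph of maximum degree at most $2p$.

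Take $m$ paths in $H$ from $a$ to $b$ with disjoint interiors. Let $\Gamma$ be the graph on the union of their interiors whose edges are the edges of these interiors, together with all edges of $H$ between vertices of $X\cap V(\Gamma)$. Then $\Gamma$ has maximum degree at most $2p+2$. By Theorem~\ref{menger}, it has three pairwise anticomplete paths from $N(a)\cap V(\Gamma)$ to $N(b)\cap V(\Gamma)$. Their intersections with $X$ are pairwise anticomplete in $H$ as well. Together with $a$ and $b$, each of them contains a path in $H$ from $a$ to $b$, and these three paths are as required.
\end{proof}

Three such paths are enough.

\begin{lemma}\label{parity}
Suppose that $X$ separates $a$ from $b$ in a graph $H$. Let $P_1,P_2,P_3$ be paths in $H$ from $a$ to $b$ such that $P_1\cap X$, $P_2\cap X$ and $P_3\cap X$ are pairwise anticomplete. Then $H$ has a hole $C$ such that $C\cap X$ has even size and at least two components.
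\end{lemma}

\begin{proof}
We may assume that $V(H)=P_1\cup P_2\cup P_3$. Then each component of $X$ is a subpath of some $P_i^*$. Obtain $H'$ by contracting each component of $H\setminus X$ to a vertex, called a \emph{node}. The nodes are pairwise non-adjacent.

Let $C'$ be a hole of $H'$ with at least two nodes. Replace each node of $C'$ by the interior of a path that joins its two neighbors in $C'$ through the corresponding component. This gives a hole $C$ of $H$ with $C\cap X=C'\cap X$, and this set has at least two components. So it suffices to find a hole of $H'$ with at least two nodes and an even number of vertices in $X$.

A \emph{frame} is a subgraph $\Theta$ of $H'$ that consists of three internally disjoint paths (not necessarily induced) between two distinct nodes, and that includes every edge of $H'$ with both ends in $X\cap V(\Theta)$.

\sta{\label{st:frame}There is a frame.}

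Form a multigraph $M$ on the nodes, with one edge for each component of $X$. If this component lies on $P_i$, its edge joins the nodes containing the vertices just before it and just after it on $P_i$. Discard loops. The nodes containing $a$ and $b$ are distinct, and $M$ has three edge-disjoint paths between them. So some block of $M$ is neither an edge nor a cycle, where two parallel edges count as a cycle. Such a block has two vertices joined by three internally disjoint paths. Replacing the edges of these paths by the corresponding components of $X$ gives a frame. This proves \eqref{st:frame}.
\medskip

Choose a frame $\Theta$ with as few vertices as possible. Let $\Theta_1,\Theta_2,\Theta_3$ be its paths, and let $s,s'$ be their ends. A \emph{chord} is an edge of $H'$ that is not in $\Theta$ but has both ends in $\Theta$. Every chord joins a vertex of $X$ to a node.

\sta{\label{st:chord}If a chord has an end $x\in X\cap\Theta_i$, then $\Theta_i=s\dd x\dd s'$.}

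Say $i=1$, and let $d$ be the other end of the chord. If $d\in\Theta_1$, then shortening $\Theta_1$ along the chord gives a smaller frame. So $d$ is a node of the cycle $\Theta_2\cup\Theta_3$ other than $s,s'$. This cycle and the path $s\dd\Theta_1\dd x\dd d$ form a frame, so by minimality $x$ is the neighbor of $s'$ in $\Theta_1$. Symmetrically, $x$ is the neighbor of $s$ in $\Theta_1$. This proves \eqref{st:chord}.
\medskip

If there is no chord, then any two of $\Theta_1,\Theta_2,\Theta_3$ form a hole through $s$ and $s'$. For some two of them, the numbers of vertices in $X$ have the same parity, and we are done.

So by \eqref{st:chord} we may assume that $\Theta_1=s\dd x\dd s'$. If $\Theta_2$ or $\Theta_3$ also has length two, then it forms with $\Theta_1$ a hole having two nodes and two vertices in $X$, and we are done. Otherwise, by \eqref{st:chord}, $C'=\Theta_2\cup\Theta_3$ is a hole. All neighbors of $x$ in $C'$ are nodes, and they include $s$ and $s'$. Therefore each sector of $(C',x)$ forms with $x$ a hole that has at least two nodes. If some sector has an odd number of vertices in $X$, then the corresponding hole is as required. If not, then $C'$ is as required. This proves Lemma~\ref{parity}.
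\end{proof}

Finally, we pass from a clique to a single vertex. Claim \eqref{st:cap} below is familiar from the study of cap-free graphs \cite{CCKV}.

\begin{lemma}\label{single}
If $G$ has an even pair, then $G$ contains a propeller $(C,v)$ with $|N(v)\cap C|$ even.
\end{lemma}

\begin{proof}
Suppose that $G$ contains no such propeller.

\sta{\label{st:cap}For every hole $C$ and every vertex $v\notin C$, the set $N(v)\cap C$ is stable, or a three-vertex path, or all of $C$.}

Assume that $v$ has two adjacent neighbors and a non-neighbor in $C$. Then there are consecutive vertices $y,x,x'$ of $C$ such that $v$ is adjacent to $y$ and $x$ but not to $x'$. Let $Q$ be the sector containing $x'$, with ends $x$ and $z$. Since $v$ does not have exactly two neighbors in $C$, we have $z\neq y$, and so $Q\cup\{v\}$ is a hole. In this hole $y$ is adjacent to $v$ and $x$, and its only other possible neighbor is $z$. So $y$ is adjacent to $z$, and $N(v)\cap C=\{x,y,z\}$. This proves \eqref{st:cap}.
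\medskip

Choose an even pair $(K,C)$ with $K$ minimal, and let $X$ be the set of vertices of $C$ that are complete to $K$. By our assumption, $K$ contains two distinct vertices $u,v$. By minimality, each of $u,v$ has a neighbor in $C$ that is non-adjacent to the other. In particular, neither is complete to $C$. Note also that if $N(u)\cap C$ is a three-vertex path, then $X$ is the set of its two ends, since $X$ is disconnected; the same holds for $v$.

Suppose that $N(v)\cap C$ is stable. Some sector $Q$ of $(C,v)$ has one end $x$ adjacent to $u$ and the other end $z$ non-adjacent to $u$. Applying \eqref{st:cap} to $u$ and the hole $Q\cup\{v\}$ shows that $u$ is adjacent to the neighbor $x'$ of $x$ in $Q$. By \eqref{st:cap} again, $N(u)\cap C$ is a three-vertex path. Its ends are adjacent to $v$ and $x'$ is not, so $x'$ is its middle vertex. Its end other than $x$ is then the next vertex of $Q$, and being adjacent to $v$, it equals $z$. But $z$ is non-adjacent to $u$, a contradiction.

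Hence $N(v)\cap C$, and likewise $N(u)\cap C$, is a three-vertex path. These paths have the same ends $x,y$ and different middle vertices. Let $z$ be the middle vertex of $N(u)\cap C$. Then $x\dd z\dd y\dd v\dd x$ is a hole in which $u$ has four neighbors, a contradiction.
\end{proof}

\section{Arrays}\label{sec:arrays}

The negative parts of our theorems use a variant of the graphs of Pohoata and Davies, of the kind called arrays in \cite{XII}. For $j,n\geq1$, let $A_{j,n}$ consist of $n$ pairwise anticomplete paths $P_1,\dots,P_n$ and a stable set of $n$ further vertices $x_1,\dots,x_n$, the \emph{hubs}, such that on each path:
\begin{itemize}
\item every hub has exactly $j$ neighbors;
\item all neighbors of $x_i$ come strictly before all neighbors of $x_{i+1}$; and
\item any two vertices with a hub neighbor are at distance at least three along the path.
\end{itemize}

\begin{lemma}\label{array}
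The graph $A_{j,n}$ is $8$-clean and has treewidth at least $n$. Every propeller $(C,v)$ that it contains satisfies $|N(v)\cap C|=2j$.
\end{lemma}

\begin{proof}
The graph has a $K_{n,n}$ minor, so its treewidth is at least $n$. It has no cycle of length three or four. So to see that it is $8$-clean, it suffices to show that every induced subgraph $J$ of maximum degree at most three has treewidth at most seven.

Let $N_1,\dots,N_h$ be the closed neighborhoods in $J$ of the hubs of $J$, in order, and let $N_0=N_{h+1}=\emptyset$. These sets are pairwise anticomplete and have size at most four. Each component of $J\setminus(N_1\cup\dots\cup N_h)$ is a subpath of some $P_l$. It has at most two neighbors in the rest of $J$, and they lie in $N_g\cup N_{g+1}$ for some $g$. So the bags $N_g\cup N_{g+1}$, arranged in a path, extend to a tree decomposition of $J$ with bags of size at most eight.

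Now let $(C,v)$ be a propeller. The neighbors of $v$ in $C$ have degree at least three in $A_{j,n}$. A vertex that is not a hub has at most one such neighbor, so $v=x_i$ for some $i$. Let $Q_l$ be the subpath of $P_l$ from the first to the last neighbor of $x_i$. Its vertices have degree at most two in $A_{j,n}\setminus\{x_i\}$, so $C$ includes $Q_l$ or is disjoint from it. Deleting $x_i$ and all the paths $Q_l$ separates the earlier parts of the paths from the later parts. Hence $C$ includes at least two of the paths $Q_l$.

Following $C$ backwards from one of them, we reach a hub of index less than $i$. Let $x_g\in C$ be the hub with $g<i$ maximum. Whenever $Q_l\subseteq C$, the hole must follow $P_l$ backwards from $Q_l$ to the last neighbor of $x_g$. Since $x_g$ has only two neighbors in $C$, the hole includes exactly two of the paths $Q_l$. Thus $|N(v)\cap C|=2j$.
\end{proof}

\section{Putting everything together}\label{sec:end}

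We begin with the main result, which states that $\mathcal S_{p,\ell}$ is helpful exactly when $p\leq2$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{array}, every propeller in $A_{1,n}$ has exactly two sectors. So $\mathcal S_{p,\ell}$ is not helpful for $p\geq3$. Since $\mathcal S_{2,\ell}\subseteq\mathcal S_{1,\ell}$, it remains to show that every wild class $\mathcal C$ has a member containing a graph in $\mathcal S_{2,\ell}$.

Apply Theorem~\ref{gate} with $r=\ell$ to obtain $w$, and then with $m=200(w+1)$ to obtain $G\in\mathcal C$ and $a,b,v$. Let $H=G\setminus\{v\}$, and let $W$ be the set of vertices of $H$ at distance at most $\ell$ from $v$ in $G$. Then $N(v)\subseteq W$ and $\tw(W)\leq w$. Let $D$ be the component of $H\setminus N(v)$ containing $a$, and put
\[
L=D\setminus W,\qquad R=V(H)\setminus(D\cup W).
\]
Then $a\in L$, $b\in R$, and $L$ is anticomplete to $R$. By Theorem~\ref{sweep}, some hole $C$ of $H$ contains vertices $x\in L$ and $y\in R$.

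Both arcs of $C$ between $x$ and $y$ meet $N(v)$. So $(C,v)$ is a propeller, and $x,y$ lie in the interiors of different sectors. Since $x$ and $y$ are at distance more than $\ell$ from $v$, both of these sectors have length at least $2\ell$. Thus $(C,v)\in\mathcal S_{2,\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
If the theorem fails for $t$, then the $t$-clean graphs with no even pair form a wild class. Take a gate $(K,H,a,b)$ in a member of this class as in Lemma~\ref{three}, and let $X$ be its screen. By Lemma~\ref{parity}, $H$ has a hole $C$ such that $C\cap X$ has even size and at least two components. But then $(K,C)$ is an even pair, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
If $I$ contains every positive even integer, then by Lemma~\ref{single} an $\mathcal N_I$-free graph has no even pair. So $\mathcal N_I$ is helpful by Theorem~\ref{even}. If $2j\notin I$ for some $j\geq1$, then by Lemma~\ref{array} the graphs $A_{j,n}$ are $\mathcal N_I$-free and $8$-clean, and have unbounded treewidth.
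\end{proof}

\begin{proof}[Proof of Corollary~\ref{diamond}]
We may assume that $t$ is large. Then every $t$-basic obstruction other than $K_t$ contains a four-vertex hole, a theta or a prism, and hence an even hole. So an (even hole, diamond, $K_t$)-free graph $G$ is $t$-clean. By Theorem~\ref{even}, it suffices to show that $G$ has no even pair $(K,C)$.

If $|K|\geq2$, then two vertices of $K$ and two non-adjacent vertices of $C$ complete to $K$ form a diamond. So $K=\{v\}$. Since $N(v)\cap C$ has at least two components, every sector of $(C,v)$ of length at least two forms a hole with $v$. Hence every sector has odd length. The number of sectors is even, so $C$ is an even hole, a contradiction.
\end{proof}

The last paragraph shows that an even-hole-free graph has no even pair with $|K|=1$. In particular, it contains no propeller that has both an even number of sectors and two sectors of length at least two. The (even hole, $K_4$)-free graphs have unbounded treewidth \cite{ST}, so they form a wild class. This justifies the remark that follows Corollary~\ref{diamond}.

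\end{document}
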